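\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{Pseudo-Riemannian metrics with non-affine projective vector fields and their normal forms in arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1882 Lie asked for all metrics whose unparametrized geodesics admit an infinitesimal symmetry. The answer is known for surfaces and, in higher dimension, for Riemannian and Lorentzian metrics. In the other signatures only particular algebraic types have been treated. In this paper we answer the question, near generic points, in every dimension $n\geq3$ and every signature. A metric with a non-affine projective vector field belongs to one of five families, each obtained by an explicit construction from parallel tensors and affine vector fields of an auxiliary metric. The principal family is given by one residue formula, valid for Jordan blocks of any size. As an application, we determine the whole projective algebra of the metrics having a Benenti tensor without constant eigenvalues: unless the curvature is constant, it has dimension at most two or is isomorphic to $\mathfrak{gl}(2,\R)$.
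\end{abstract}

\section{Introduction}

The name \emph{Lie problem} refers to a question posed in \cite{Lie}: which metrics on a surface have geodesics that admit an infinitesimal transformation? We use the same name for the corresponding question in arbitrary dimension and signature.

\subsection{Basic definitions of projective geometry}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$ and curvature $R$. A vector field $v$ is \emph{projective} if its local flow preserves the unparametrized geodesics, and \emph{affine} if $\Lie_v\nabla=0$ or, equivalently, if $\Lie_vg$ is parallel. The projective vector fields form the \emph{projective algebra} $\mathfrak p(g)$. Two metrics with the same unparametrized geodesics are \emph{projectively equivalent}. A vector field $r$ with $\nabla r=\Id$ is \emph{concurrent}.

Affine vector fields are the trivial solutions of the Lie problem. The task is therefore to describe locally the pairs $(g,v)$ with $v$ projective and not affine.

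\subsection{Motivations}

For surfaces, the Lie problem was solved near generic points by Bryant, Manno and Matveev \cite{bmm} and by Matveev \cite{m}; see also \cite{mms}. Riemannian metrics of dimension $n\geq3$ were treated by Fubini \cite{fub} and Solodovnikov \cite{sol}, and Lorentzian ones by Aminova \cite{am}. Manno and Vollmer \cite{mv} found explicit normal forms for three-dimensional metrics of Levi-Civita type. Our starting point is the work of Manno and Salis \cite{ms} on para-K\"ahler metrics, where the Lie problem is among the motivating questions and its extension to any dimension is pointed out.

In the remaining signatures the problem has been approached one Segre type at a time, in dimensions five and six \cite{ak,zak}, and it is stated as open in \cite{zak}. Jordan blocks with non-constant eigenvalue are a known source of difficulty. Those of size two and three were analyzed by Bolsinov, Matveev and Rosemann \cite{bmr}. Kiosak and Matveev \cite[\S1.2]{km} mention, without formulas, that the equations arising in degree of mobility two had also been solved when the minimal and characteristic polynomials coincide. Here we make no assumption on the algebraic type or on the degree of mobility.

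\subsection*{Notation and conventions}

All objects are smooth and all statements are local. ``Almost every point'' means every point of an open dense subset. Moreover:
\begin{itemize}
\item[-] a scalar is identified with the corresponding multiple of $\Id$, the adjoint of $P$ is $P^*$, and $gP:=g(P\cdot,\cdot)$;
\item[-] $X\odot Y:=X\otimes Y^\flat+Y\otimes X^\flat$ for vectors, and $\alpha\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ for $1$-forms;
\item[-] $t$ is an auxiliary variable, treated as a constant by $d$, $\nabla$ and $\Lie_v$, and a prime denotes $\de_t$;
\item[-] polar parts and residues of $f(t)(t-\rho)^{-k}$ at $t=\rho$, for smooth $f$, are defined by Taylor expansion.
\end{itemize}

\subsection{Description of the main results}

\subsubsection{Preliminary results: Benenti tensors and multipole metrics}

We denote by $\A(g)$ the space of self-adjoint endomorphism fields $A$ such that
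\begin{equation}\label{eq:A}
\nabla_XA=X\odot\Lambda,\qquad \Lambda=\tfrac12\grad\tr A .
\end{equation}
Its invertible elements correspond to the metrics projectively equivalent to $g$, and its dimension is the \emph{degree of mobility}. We call all its elements \emph{Benenti tensors}, and we write $\lambda$ for a function with $\grad\lambda=\Lambda$. It is classical (see \cite[\S1.2]{km}) that $v$ is projective if and only if
\begin{equation}\label{eq:v}
\Lie_vg=g\,(A+2\lambda+\gamma)\qquad\text{for some }A\in\A(g),\ \gamma\in\R .
\end{equation}
The tensor $A$ is determined by $v$ up to an additive constant, and
\begin{equation}\label{eq:Lnabla}
(\Lie_v\nabla)(X,Y)=d\lambda(X)\,Y+d\lambda(Y)\,X .
\end{equation}
Hence two projective vector fields with the same $\Lambda$ differ by an affine one.

Our normal forms have two ingredients. A \emph{fibre} $(S,h,C)$ is a pseudo-Riemannian manifold $(S,h)$, possibly a point, with a parallel self-adjoint endomorphism $C$. A \emph{block} of size $k\geq1$ is a box with coordinates $(\rho,z_1,\dots,z_{k-1})$, together with two functions $m(t)$ and $\Omega(t)\neq0$ on the range of $\rho$. We require $z_{k-1}\neq0$ if $k\geq2$, and $m\neq0$ if $k=1$. We set $z_k=0$ and
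\begin{equation}\label{eq:Theta}
\Theta(t):=\frac{m(\rho)\,d\rho}{t-\rho}+d\sum_{j=1}^{k-1}\frac{z_j}{(t-\rho)^j}.
\end{equation}
Blocks may also be complex, with holomorphic coordinates and functions and $\rho\notin\R$. A complex block always comes with its conjugate, and the two form one real factor of dimension $2k$. Sums and products over blocks include both of them.

Take a fibre and blocks $M_i$, such that the $\rho_i$ are pairwise distinct and are not eigenvalues of $C$. Put
$$
\chi(t):=\prod_i(t-\rho_i)^{k_i},\qquad \ell:=\sum_ik_i,\qquad M_0:=\prod_iM_i .
$$
The associated \emph{multipole metric} on $M_0\times S$ is
\begin{equation}\label{eq:g}
g=\sum_i\Res_{t=\rho_i}\Big(\Omega_i(t)\,\chi(t)\,\Theta_i(t)^2\Big)+h\,\chi(C).
\end{equation}

\subsubsection{Main theorems}

\begin{thm}\label{thm:main}
Let $v$ be a projective vector field of a metric $g$ of dimension $n\geq3$ and of any signature. Near almost every point of the open set where $\Lie_v\nabla\neq0$, after multiplying $v$ by a non-zero constant and adding an affine vector field, $(g,v)$ is of one of the following types. Here $(S,h,C)$ is a fibre, $\varepsilon,\gamma\in\R$ and $q(t)=t^2+\varepsilon$.
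\begin{itemize}
\item[\textup{I.}] \emph{Multipole type.} The metric is \eqref{eq:g} with $\ell\geq1$. Each $m_i$ is the constant $0$ or $1$, each $\Omega_i$ solves
\begin{equation}\label{eq:Omega}
q\,\Omega_i'=\big(\gamma-(\ell+1)t\big)\,\Omega_i ,
\end{equation}
and
\begin{equation}\label{eq:vI}
v=\sum_i\Big(q(\rho_i)\,\de_{\rho_i}+\sum_{j=1}^{k_i-1}\big(2j\rho_iz_{i,j}+(j+1)z_{i,j+1}\big)\de_{z_{i,j}}\Big)+w,
\end{equation}
where $w$ is a vector field on $S$ with $\Lie_wh=h\,(\gamma-(\ell-1)C)$ and $\Lie_wC=q(C)$.

\item[\textup{II.}] \emph{Elliptic type.} With $\chi=(t-\rho_1)\cdots(t-\rho_\ell)$, $\ell\geq1$,
$$
g=\sum_i\frac{\chi'(\rho_i)}{F(\rho_i)}\,d\rho_i^2+h\,\chi(C),\qquad v=\sum_i\frac{F(\rho_i)}{\chi'(\rho_i)}\,\de_{\rho_i},
$$
where $F$ is a real polynomial of degree $\ell+1$ such that $F(C)=0$.

\item[\textup{III.}] \emph{Conical type.} Either $g=\pm dx^2\pm dy^2+y^2h$ or $g=2\,dx\,dy+x^2h$, and $v=x(x\de_x+y\de_y)$.

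\item[\textup{IV.}] \emph{Null type.} With $\psi(t)=\sum_{j=0}^sx_jt^j$, $s\geq1$, $x_s=1$,
\begin{equation}\label{eq:null}
g=2\sum_{j=0}^{s-1}dx_j\,dp_j+h\,\psi(C)^2 .
\end{equation}
The fibre carries vector fields $w,\kappa$ such that
\begin{equation}\label{eq:wIV}
\Lie_wh=h\,\big(\gamma-(2s-1)C\big),\qquad \Lie_wC=q(C)+\nabla^h\kappa,
\end{equation}
and $v$ is obtained from them by formula \eqref{eq:vIV} below.

\item[\textup{V.}] \emph{Lifted null type.} The metric is \eqref{eq:null} and has two independent, mutually orthogonal, parallel null vector fields. The fibre carries a vector field $\kappa$ with $\nabla^h\kappa=F(C)$ for a real polynomial $F$ of degree $s+1$. The field $v$ is the projection of an affine vector field of the metric $2\,dy\,dz+y^2g$.
\end{itemize}
Conversely, in all five cases $v$ is projective, and in cases \textup{I--IV} it is not affine.
\end{thm}

\begin{rem}
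The auxiliary vector fields $w$ and $\kappa$ are affine. Thus Theorem \ref{thm:main} takes parallel tensors and affine vector fields as given, as the Riemannian classification does with homotheties. For instance, if $C$ is diagonalizable over $\R$, the fibre in type I is a product of at most two metrics, on each of which $w$ is a homothety. In type V the affine vector field lives in dimension $n+2$, and we do not give a closed formula for it. This type cannot occur in Riemannian or Lorentzian signature. The five families are not disjoint.
\end{rem}

By Proposition \ref{prop:form} below, a metric having a Benenti tensor without locally constant eigenvalues is, near almost every point, a multipole metric whose fibre is a point. For these metrics we find all projective vector fields.

\begin{thm}\label{thm:alg}
Let $g$ be a multipole metric of dimension $n\geq3$ whose fibre is a point and whose curvature is not constant. Put $J_i=\Omega_im_i^2$. Then $\mathfrak p(g)$ is linearly isomorphic to the space of $(q_0,q_1,q_2,\gamma)\in\R^4$ such that
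\begin{equation}\label{eq:J}
(q_2t^2+q_1t+q_0)\,J_i'=\big(\gamma-(n+1)(q_2t+q_1)\big)J_i\qquad\text{for all }i.
\end{equation}
If all $m_i$ vanish identically, then $\mathfrak p(g)\cong\mathfrak{gl}(2,\R)$. Otherwise $\dim\mathfrak p(g)\leq2$. The hypothesis on the curvature holds whenever some $k_i\geq3$, so the first alternative occurs in every dimension $n\geq3$.
\end{thm}

\begin{cor}\label{cor:finite}
Let $n\geq3$, and let $v$ be a projective vector field whose Benenti tensor has no eigenvalue that is constant on an open set. Near almost every point, $g$ has constant curvature or is of type \textup{I} with $S$ a point. In particular, it is given by elementary functions and depends on finitely many parameters.
\end{cor}

\subsubsection{Differences with the Riemannian case and new strategies}

In \cite{ms}, the normal forms with no K\"ahler analogue are traced to eigenvalues with isotropic gradient. The same phenomenon causes the two main difficulties here.

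First, such an eigenvalue can carry a Jordan block of any size. We use the idea of Fubini and Solodovnikov that, in degree of mobility two, $\Lie_vA$ is a quadratic polynomial in $A$. The new step is to rewrite the normal forms of \cite{bm2} so that a point of a block becomes a linear functional on functions of $t$. The field $v$ then acts through a first-order differential operator in $t$, and its equations reduce to one linear ODE, whatever the size of the block. For the role of conservation laws of $A$ in projective equivalence, see also \cite{bkm}.

Second, in higher degree of mobility $\Lambda$ can be a parallel null vector field. The usual passage to a metric cone, which lies behind the classical Riemannian forms of types II and III, may then be unavailable. The degree of mobility of such metrics was studied in \cite{fm} in Lorentzian signature. We treat every signature by means of the commutator of two Benenti tensors (Proposition \ref{prop:comm}), and this yields types IV and V.

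\subsection{Structure of the paper}

In Section \ref{sec:form} we introduce multipole coordinates for an arbitrary Benenti tensor. In Section \ref{sec:pencil} we find the vector fields for which $\Lie_vA$ is quadratic in $A$. Section \ref{sec:prel} collects what is needed in higher degree of mobility. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:alg} and Corollary \ref{cor:finite} in Section \ref{sec:alg}.

\section{Benenti tensors and multipole coordinates}\label{sec:form}

We recall the description of Benenti tensors due to Bolsinov and Matveev, with the constant eigenvalues collected in one factor.

\begin{thm}[{\cite{bm1}, \cite[\S\S1.2--1.3]{bm2}}]\label{thm:bm}
Let $A\in\A(g)$. Near almost every point, $M$ is the product of a fibre $(S,h,C)$ and of real or complex factors $M_i$, and
$$
A=\bigoplus_iA_i\oplus C,\qquad g=\sum_ie_i\,h_i\,\chi_C(A_i)\prod_{j\neq i}(A_i-\rho_j)^{k_j}+h\,\chi(C).
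$$
Here $\chi_C(t)=\det(t-C)$, while $e_i=\pm1$ for a real factor and $e_i=\mp\sqrt{-1}/2$ for a conjugate pair. Each factor has coordinates $(\rho,x_1,\dots,x_{k-1})$ and a coframe
$$
\theta_j=dx_j+(j-1)x_{j-1}\,d\rho\quad(j<k),\qquad \theta_k=\big(H(\rho)+(k-1)x_{k-1}\big)d\rho,
$$
such that, with $\theta_{k+1}=0$,
\begin{equation}\label{eq:block}
h_i=\sum_{j=1}^k\theta_j\theta_{k+1-j},\qquad \theta_j\circ A_i=\rho\,\theta_j+\theta_{j+1}.
\end{equation}
Conversely, these formulas define a Benenti tensor for arbitrary functions $H$, holomorphic on the complex factors.
\end{thm}

On a block we expand $\Theta=\sum_{j=1}^k\theta_j(t-\rho)^{-j}$, that is,
\begin{equation}\label{eq:theta}
\theta_1=dz_1+m\,d\rho,\qquad \theta_j=dz_j+(j-1)z_{j-1}\,d\rho\quad(2\leq j\leq k).
\end{equation}
These forms are a coframe. For a multipole metric we define $A_i$ by \eqref{eq:block}, and put $A=\bigoplus_i A_i\oplus C$ and $\lambda=\frac12\sum_ik_i\rho_i$.

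\begin{prop}\label{prop:form}
The tensor $A$ is a Benenti tensor of the metric \eqref{eq:g}. Conversely, every pair $(g,A)$ with $A\in\A(g)$ has this form near almost every point. The non-vanishing functions $\Omega_i$ can be prescribed arbitrarily, up to sign.
\end{prop}

\begin{proof}
For $k=1$ the coframe of Theorem \ref{thm:bm} is \eqref{eq:theta} with $m=H$. For $k\geq2$, the substitution $x_j=z_j+b_j(\rho)$ turns it into \eqref{eq:theta} provided that
$$
b_1'=m,\qquad b_j'=-(j-1)b_{j-1}\quad(2\leq j\leq k-1),\qquad H=-(k-1)b_{k-1}.
$$
These equations can be solved by differentiation if $H$ is given, and by integration if $m$ is given.

By \eqref{eq:block}, $\Theta\circ f(A_i)$ is the polar part of $f\Theta$ for any function $f(t)$. Hence
$$
h_if(A_i)=\Res_{t=\rho}\,f(t)(t-\rho)^k\,\Theta^2 ,
$$
and the metrics of Theorem \ref{thm:bm} are exactly the metrics \eqref{eq:g} with $\Omega_i=e_i\chi_C$.

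Finally, let $a(t)\neq0$. Define new coordinates $\hat z_j$ by requiring that $\sum\hat z_j(t-\rho)^{-j}$ be the polar part of $a(t)\sum z_j(t-\rho)^{-j}$, and put $\hat m=am$. Then $\hat\Theta$ is the polar part of $a\Theta$. Since $\chi\Theta$ has no pole at $\rho$, the formulas for $g$ and $A$ are preserved under
\begin{equation}\label{eq:gauge}
(z_j,\ m,\ \Omega)\longmapsto(\hat z_j,\ am,\ a^{-2}\Omega).
\end{equation}
This proves all the assertions.
\end{proof}

On $TM_0$ the tensor $A$ has one Jordan block for each eigenvalue. Whatever commutes with it is a polynomial in $A$, and hence self-adjoint. We record the consequence.

\begin{lemma}\label{lem:cyc}
A skew-adjoint endomorphism of $TM_0$, or of the tangent space of a block, that commutes with $A$ is zero.
\end{lemma}

By the Koszul formula, the slices $M_0\times\{\mathrm{pt}\}$ of \eqref{eq:g} are totally geodesic, and the connection induced on the slices $\{\mathrm{pt}\}\times S$ is $\nabla^h$. For vector fields $X$ on $M_0$ and $Y$ on $S$,
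\begin{equation}\label{eq:conn}
\nabla_XY=\nabla_YX=\tfrac12\,\chi(C)^{-1}(X\chi)(C)\,Y .
\end{equation}
Put $\Lambda_t:=(t-A)^{-1}\Lambda$ and $G(t):=g(\Lambda_t,\Lambda)$. Differentiating $\det(t-A)$ and $(t-A)^{-1}$ by means of \eqref{eq:A}, we get
\begin{equation}\label{eq:res}
\grad\chi=-2\chi\Lambda_t,\qquad \nabla_X\Lambda_t=(t-A)^{-1}\big(GX+\nabla_X\Lambda\big)+g(\Lambda_t,X)\Lambda_t .
\end{equation}
The first identity gives
\begin{equation}\label{eq:G}
\Lambda_t=\frac12\sum_i\frac{k_i\grad\rho_i}{t-\rho_i},\qquad G=\frac14\sum_i\frac{k_i^2\,g^{-1}(d\rho_i,d\rho_i)}{t-\rho_i}.
\end{equation}

\section{Vector fields preserving a pencil of Benenti tensors}\label{sec:pencil}

Let $\sigma=|\det g|^{\frac1{n+1}}g^{-1}$. The map $A_1\mapsto A_1\sigma$ identifies $\A(g)$ with the solution space of a projectively invariant linear equation \cite{em}. If $v$ satisfies \eqref{eq:v}, then $\Lie_v$ preserves this space and $\Lie_v\sigma=-(A+\mathrm{const})\sigma$. Therefore
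\begin{equation}\label{eq:action}
\Lie_vA_1-A_1A\in\A(g)\qquad\text{for all }A_1\in\A(g).
\end{equation}
In degree of mobility two, this leads to the system \eqref{eq:pencil} below. In this section $q=q_2t^2+q_1t+q_0$ is any real polynomial of degree at most two.

\begin{prop}\label{prop:pencil}
Let $g$ be a multipole metric and $\gamma\in\R$. Put
$$
\beta(t)=\gamma+q_2t-\ell(q_2t+q_1),\qquad 2\nu_i=\beta+q'-q\,\Omega_i'/\Omega_i .
$$
The system
\begin{equation}\label{eq:pencil}
\Lie_vA=q(A),\qquad \Lie_vg=g\,\big(q_2(A+2\lambda)+\gamma\big)
\end{equation}
has a solution if and only if
\begin{equation}\label{eq:ode}
(q\,m_i)'=\nu_i\,m_i\qquad\text{for all }i
\end{equation}
and $S$ carries a vector field $w$ with $\Lie_wC=q(C)$ and $\Lie_wh=h\,\beta(C)$. The solutions are then $v=\sum_iv_i+w$, where $w$ is any such field and $v_i$ is a uniquely determined vector field on $M_i$. If $q=t^2+\varepsilon$ and $\nu_i=q'$, they are given by \eqref{eq:vI}.
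\end{prop}

\begin{proof}
\emph{Step 1: splitting.} If $\Lie_vA=q(A)$, then $\Lie_v(t-A)^{-1}=q(A)(t-A)^{-2}$, whose contour integrals in $t$ vanish. So $v$ preserves the spectral projectors of $A$. It follows that $v=\sum v_i+w$ is a sum of vector fields on the factors, holomorphic on the complex ones. Taking traces on the blocks gives $v(\rho_i)=q(\rho_i)$.

From now on $v$ is any vector field with these two properties. The mixed components of \eqref{eq:pencil} then hold automatically, and
\begin{equation}\label{eq:vchi}
\frac{v(\chi)+q\chi'}{\chi}=\sum_ik_i\,\frac{q(t)-q(\rho_i)}{t-\rho_i}=\ell(q_2t+q_1)+2q_2\lambda .
\end{equation}
By \eqref{eq:vchi}, the $S$-components of \eqref{eq:pencil} are the stated conditions on $w$.

\smallskip
\emph{Step 2: linearization on a block.} Fix a block and drop its index. For a function $\varphi(t)$, holomorphic if the block is complex, put $\varphi_j=\varphi^{(j)}(\rho)/j!$ and
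$$
u_\varphi=\int^\rho m\varphi\,dt+\sum_{j=1}^{k-1}z_j\varphi_{j-1},\qquad\text{so that}\qquad du_\varphi=\sum_{j=1}^k\varphi_{j-1}\theta_j=\Res_{t=\rho}\varphi\,\Theta .
$$
By \eqref{eq:g}, $\Theta(\grad u_\varphi)$ is the polar part of $\varphi/(\Omega\chi)$. Hence
\begin{equation}\label{eq:u}
du_\varphi\circ A=du_{t\varphi},\qquad g^{-1}(du_\varphi,du_\phi)=\Res_{t=\rho}\frac{\varphi\phi}{\Omega\chi}.
\end{equation}
Let $\D\varphi=q\varphi'+\nu\varphi$. Both $\Lie_vdu_\varphi$ and $du_{\D\varphi}$ are linear in $\varphi_0,\dots,\varphi_k$, and in both the coefficient of $\varphi_k$ is $kq(\rho)\theta_k$. So there is a unique endomorphism field $T$ of the block such that
$$
\Lie_vdu_\varphi=du_{\D\varphi}+du_\varphi\circ T\qquad\text{for all }\varphi .
$$
Since $\D(t\varphi)=t\D\varphi+q\varphi$, the Lie derivative of the first identity in \eqref{eq:u} gives
$$
\Lie_vA=q(A)+[A,T].
$$
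The residue of a $t$-derivative is zero, so that
$$
v\Big(\Res_{t=\rho}\frac{\varphi\phi}{\Omega\chi}\Big)-\Res_{t=\rho}\frac{\phi\,\D\varphi+\varphi\,\D\phi}{\Omega\chi}
=\Res_{t=\rho}\frac{\varphi\phi}{\Omega\chi}\Big(q'-\frac{q\Omega'}{\Omega}-2\nu-\frac{v(\chi)+q\chi'}{\chi}\Big).
$$
By \eqref{eq:vchi}, the last bracket equals $-q_2(t+2\lambda)-\gamma$. Thus the Lie derivative of the second identity in \eqref{eq:u} gives, on the block,
$$
\Lie_vg=g\,\big(q_2(A+2\lambda)+\gamma+T+T^*\big).
$$
By Lemma \ref{lem:cyc}, the system \eqref{eq:pencil} holds on the block if and only if $T=0$. This means that $v(u_\varphi)-u_{\D\varphi}$ is constant for every $\varphi$.

\smallskip
\emph{Step 3: integration.} Put $\delta=(qm)'-\nu m$. Integrating by parts, we have, up to a constant,
$$
v(u_\varphi)-u_{\D\varphi}=\int^\rho\delta\varphi\,dt+\sum_{j=1}^{k-1}\Big(v(z_j)\varphi_{j-1}+z_j\big(jq(\rho)\varphi_j-(\D\varphi)_{j-1}\big)\Big).
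$$
The sum has the form $\sum_{j=1}^{k-1}a_j\varphi_{j-1}$, where $a_j-v(z_j)$ is a function on the block that depends neither on $v$ nor on $\varphi$. With $a_k=0$, the differential of the right-hand side is
$$
(da_1+\delta\,d\rho)\,\varphi_0+\sum_{j=2}^k\big(da_j+(j-1)a_{j-1}\,d\rho\big)\varphi_{j-1}.
$$
By descending induction on $j$, it vanishes for all $\varphi$ if and only if $a_{k-1}=\dots=a_1=0$ and $\delta=0$. The former equations determine the $v(z_j)$, and the latter is \eqref{eq:ode}.

If $q=t^2+\varepsilon$ and $\nu=q'$, then $\D\varphi=(q\varphi)'$ and $(\D\varphi)_{j-1}=j\big(q(\rho)\varphi_j+2\rho\varphi_{j-1}+\varphi_{j-2}\big)$, where $\varphi_{-1}=0$. Hence $a_j=v(z_j)-2j\rho z_j-(j+1)z_{j+1}$, which gives \eqref{eq:vI}.
\end{proof}

\begin{ex}
Let $S$ be a point and take one block of size three. With $\theta_1=dz_1+m\,d\rho$, $\theta_2=dz_2+z_1d\rho$ and $\theta_3=2z_2d\rho$, type I reads
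$$
g=\Omega\,(2\theta_1\theta_3+\theta_2^2)+2\Omega'\theta_2\theta_3+\tfrac12\Omega''\theta_3^2,\qquad
v=(\rho^2+\varepsilon)\de_\rho+2(\rho z_1+z_2)\de_{z_1}+4\rho z_2\de_{z_2},
$$
where $\Omega(\rho)=c\,|\rho^2+\varepsilon|^{-2}\exp\int^\rho\frac{\gamma\,dt}{t^2+\varepsilon}$ and $c\neq0$.
\end{ex}

\section{Preliminary results needed for the proof of Theorem \ref{thm:main}}\label{sec:prel}

\subsection{The extended system}

\begin{thm}[{Kiosak--Matveev \cite{km}; see \cite[\S2.2]{fm}}]\label{thm:km}
Let $M$ be connected, $n\geq3$ and $\dim\A(g)\geq3$. There is a constant $B$ such that every $A\in\A(g)$ satisfies, for some function $\mu$,
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu+BA,\qquad d\mu=2B\,d\lambda .
\end{equation}
\end{thm}

In the next two lemmas, $(g,A)$ is in the form of Proposition \ref{prop:form}, with $\ell\geq1$.

\begin{lemma}\label{lem:F}
Let $B\in\R$ and $d\mu=2B\,d\lambda$. Put $\Delta=\nabla\Lambda-\mu-BA$ and $F=4\chi\,(\mu+Bt+G)$, which is a polynomial in $t$. Then
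\begin{equation}\label{eq:F}
dF(X)=8\chi\,g(\Lambda_t,\Delta X),\qquad \Delta|_{TS}=-\tfrac14F(C)\chi(C)^{-1}.
\end{equation}
If $\Delta=0$, then $F$ has constant coefficients and $F(C)=0$. If moreover $F\neq0$, then $k_i=1$ and $g^{-1}(d\rho_i,d\rho_i)=F(\rho_i)/\chi'(\rho_i)$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:res},
$$
d(\chi G)(X)=2\chi\,g(\Lambda_t,\nabla_X\Lambda),\qquad d\big(\chi(\mu+Bt)\big)(X)=-2\chi\,g\big(\Lambda_t,(\mu+BA)X\big).
$$
This gives the first identity. Since $\Lambda(\chi)=-2\chi G$, formula \eqref{eq:conn} gives $\nabla_Y\Lambda=-G(C)Y$ for $Y\in TS$, and the second identity follows.

Suppose $\Delta=0$ and $F\neq0$. By \eqref{eq:G}, the poles of $G$ are simple. So $k_i\geq2$ would make the non-constant function $\rho_i$ a root of the fixed polynomial $F$, which is impossible. Evaluating $F$ at $\rho_i$ gives the last formula.
\end{proof}

We shall also use the integrability condition of \eqref{eq:A},
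\begin{equation}\label{eq:ricci}
[R(X,Y),A]=Y\odot\nabla_X\Lambda-X\odot\nabla_Y\Lambda .
\end{equation}

\begin{lemma}\label{lem:null}
Suppose that $\Lambda$ is parallel and $G=0$. Let $E=\operatorname{span}\{A^j\Lambda:j\geq0\}$ and $\psi=\det(t-A|_E)=\sum_{j=0}^sx_jt^j$. Then $\chi=\psi^2$, all $k_i$ equal $2$, $\lambda=-x_{s-1}$, and $g$ is locally of the form \eqref{eq:null}.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, $\sqrt\chi\,\Lambda_t$ is parallel for large $t$. These vector fields span $E$, which is therefore a parallel distribution. It is totally null because $G=0$. Thus $(\nabla_XA)|_E=\Lambda\otimes X^\flat$, and so $\grad\psi=-\psi\Lambda_t$. By \eqref{eq:res}, this vector field is parallel too. Hence $\grad x_0,\dots,\grad x_{s-1}$ are parallel and span $E$, so they are independent.

The rational function $\chi/\psi^2$ of $t$ has zero differential on $M$. Neither $\chi$ nor $\psi$ has a constant root, and both are monic, so $\chi=\psi^2$. The $s$ independent functions $x_j$ are functions of the $\rho_i$, so the roots of $\psi$ are simple.

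Finally, $M_0$ is totally geodesic, and it is flat by \eqref{eq:ricci} and Lemma \ref{lem:cyc}. It has dimension $2s$, so the $x_j$ extend to flat coordinates $(x_j,p_j)$ in which its metric is $2\sum dx_jdp_j$.
\end{proof}

\subsection{The commutator of two Benenti tensors}

For parallel endomorphisms, the following observation appears in the work of Boubel \cite{bou}.

\begin{lemma}\label{lem:R}
If self-adjoint endomorphisms $A_1,A_2$ commute with all $R(X,Y)$, then $R(X,Y)\circ[A_1,A_2]=0$.
\end{lemma}

\begin{proof}
Write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. The tensor $R(X,Y,Z,A_aW)$ is skew in both pairs of arguments and satisfies the first Bianchi identity, so it has the pair symmetry. Hence $A_a$ can be moved from any argument of $R$ to any other. Therefore
$$
R(X,Y,Z,A_1A_2W)=R(A_1X,A_2Y,Z,W)=R(X,Y,Z,A_2A_1W).\qedhere
$$
\end{proof}

In the rest of this section we work under the following hypothesis.
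\begin{itemize}
\item[(N)] $M$ is connected and simply connected, it has no concurrent vector field, and $\Lambda$ is parallel for every $A\in\A(g)$.
\end{itemize}
Let $\U$ be the distribution spanned by the parallel vector fields. If $Y=\grad y$ is parallel, then $\nabla(AY-y\Lambda)=g(\Lambda,Y)\,\Id$ by \eqref{eq:A}. The constant $g(\Lambda,Y)$ must vanish by (N). Consequently, for every $A\in\A(g)$,
\begin{equation}\label{eq:U}
AY-y\Lambda\ \text{ is parallel},\qquad A\,\U\subseteq\U,\qquad E:=\operatorname{span}\{A^j\Lambda:j\geq0\}\subseteq\U\cap\U^\perp .
\end{equation}
In particular $G=0$.

\begin{prop}\label{prop:comm}
Assume \textup{(N)}. Let $A_1,A_2\in\A(g)$, $o\in M$ and $Y\in T_oM$, and normalize $\lambda_1(o)=\lambda_2(o)=0$. Put $\alpha_a=g(\Lambda_a,Y)$ and $c=g(A_2\Lambda_1-A_1\Lambda_2,Y)$. There is a vector field $Z$ on $M$ such that
$$
Z(o)=[A_1,A_2]Y,\qquad \nabla Z=Q:=\alpha_2(A_1+\lambda_1)-\alpha_1(A_2+\lambda_2)+c .
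$$
\end{prop}

\begin{proof}
Extend $Y$ by parallel transport along a curve issuing from $o$, with velocity $X$. By \eqref{eq:U}, the fields $A_2\Lambda_1-\lambda_1\Lambda_2$ and $A_1\Lambda_2-\lambda_2\Lambda_1$ are parallel. So, by \eqref{eq:A}, we have modulo $\U$
$$
\nabla_X\big([A_1,A_2]Y\big)\equiv\alpha_2A_1X-\alpha_1A_2X+g(A_2\Lambda_1-A_1\Lambda_2,Y)X=QX .
$$
Let $Z$ solve $\nabla_XZ=QX$ along the curve, with the prescribed initial value. Then $Z-[A_1,A_2]Y$ stays in $\U$. By \eqref{eq:ricci} and Lemma \ref{lem:R}, all curvature operators annihilate $Z$ along the curve.

By \eqref{eq:A}, $(\nabla_XQ)X'$ is symmetric in $X,X'$. Consider a family of curves $\tau\mapsto\Gamma(\varsigma,\tau)$ issuing from $o$, and construct $Z$ along each of them. Then
$$
\nabla_\tau\big(\nabla_\varsigma Z-Q\,\de_\varsigma\Gamma\big)=R(\de_\tau\Gamma,\de_\varsigma\Gamma)Z+\nabla_\varsigma(Q\,\de_\tau\Gamma)-\nabla_\tau(Q\,\de_\varsigma\Gamma)=0 .
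$$
Thus $\nabla_\varsigma Z=Q\,\de_\varsigma\Gamma$. As $M$ is simply connected, $Z$ depends only on the endpoint of the curve, and $\nabla Z=Q$.
\end{proof}

\begin{cor}\label{cor:P}
Assume \textup{(N)}, and let $A\in\A(g)$ with $\Lambda\neq0$. Every parallel self-adjoint endomorphism $P$ acts on $E$ as a constant scalar.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:comm} to $A_1=A$, $A_2=P$ and $Y\perp\Lambda$, at an arbitrary point. Then $\nabla Z=g(P\Lambda,Y)\,\Id$, which vanishes by (N). Hence $P\Lambda=b\Lambda$ for a constant $b$, and $[A,P]$ maps $\Lambda^\perp$ into $\U$.

Since $[A,P]$ is skew-adjoint and $E\perp\U$, it maps $E$ into $\R\Lambda$. By induction on $j$ we get $PA^j\Lambda\in E$, so $P$ preserves $E$. Write $[A,P]|_E=\Lambda\otimes\zeta$. Then $\zeta(A^j\Lambda)=\tr\big(A^j[A,P]|_E\big)=0$ for all $j$. So $P$ commutes with $A$ on $E$, and $P|_E=b$.
\end{proof}

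\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $A$ be given by \eqref{eq:v}. It suffices to find, inside any non-empty open set where $\Lambda\neq0$, a smaller one on which the conclusion holds. We may thus assume that $M$ is connected and simply connected, and that $(g,A)$ is as in Proposition \ref{prop:form}, with $\ell\geq1$. Note that $\dim\A(g)\geq2$. In each case below we prove the converse statement as well.

\subsection{Case $\dim\A(g)=2$: the multipole type}\label{sec:I}

By \eqref{eq:action}, $\Lie_vA=A^2+aA+b$ for constants $a,b$. Adding a constant to $A$, we obtain \eqref{eq:pencil} with $q=t^2+\varepsilon$. Shrink $M$ so that $q(\rho_i)\neq0$. By Proposition \ref{prop:form} we may assume that the $\Omega_i$ solve \eqref{eq:Omega}, which means $\nu_i=q'$. Then \eqref{eq:ode} says that the $m_i$ are constant, and \eqref{eq:gauge} with constant $a$ makes them $0$ or $1$. Proposition \ref{prop:pencil} now shows that $(g,v)$ is of type I.

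Conversely, by the same two propositions, a pair of type I satisfies \eqref{eq:v} with $\Lambda\neq0$.

\subsection{Case $\dim\A(g)\geq3$ and $B\neq0$: the elliptic type}

By Theorem \ref{thm:km}, Lemma \ref{lem:F} applies with $\Delta=0$ and $\deg F=\ell+1$. So $g$ is of type II, and the vector field listed there is $2\Lambda$. By \eqref{eq:ext},
\begin{equation}\label{eq:LL}
\Lie_\Lambda g=2B\,g\,(A+2\lambda+\mathrm{const}),
\end{equation}
so $v-\Lambda/(2B)$ is affine.

Conversely, a metric of type II is a multipole metric with $k_i=m_i=1$ and $\Omega_i=1/F$. Let $\mu+Bt$ be the quotient in the division of $F$ by $4\chi$. Then $B\neq0$ and $\mu-2B\lambda$ is constant. By \eqref{eq:G} and Lagrange interpolation, $F=4\chi(\mu+Bt+G)$. The endomorphism $\Delta$ is self-adjoint and the $\Lambda_t$ span $TM_0$, so \eqref{eq:F} gives $\Delta=0$. Hence \eqref{eq:LL} holds, and $\Lambda$ is projective and not affine.

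\subsection{Case $\dim\A(g)\geq3$ and $B=0$}

Here $\mu$ is constant. We first show that it is zero. The tensor $A_2=\Lie_vA-A^2$ lies in $\A(g)$, and we can take $\lambda_2=v(\lambda)-\frac12\tr A^2$. By \eqref{eq:A}--\eqref{eq:Lnabla},
$$
\nabla d\big(v(\lambda)\big)=\mu\,g(A+2\lambda+\gamma)+2\,d\lambda^2,\qquad
\nabla d\big(\tfrac12\tr A^2\big)=2\mu\,gA+2g(\Lambda,\Lambda)\,g+2\,d\lambda^2 .
$$
By Theorem \ref{thm:km}, the difference is a multiple of $g$, so $\mu A$ is pointwise scalar. If $A$ were pointwise scalar, then \eqref{eq:A} and $n\geq3$ would give $\Lambda=0$. Therefore $\mu=0$ and $\Lambda$ is parallel.

If $M$ has no concurrent vector field, then $\mu=0$ for every element of $\A(g)$, and (N) holds. In that situation we denote by $\V$ the space of the vector fields $\grad\tr A_1$ with $A_1\in\A(g)$.

\subsubsection{The case where there is a concurrent vector field: the conical type}

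Let $\nabla r=\Id$ and take $\lambda=g(r,\Lambda)$. Then $r\odot\Lambda\in\A(g)$ and
\begin{equation}\label{eq:lr}
\Lie_{\lambda r}\,g=g\,(r\odot\Lambda+2\lambda).
\end{equation}
So $\lambda r$ is projective and $v-\lambda r$ is affine.

If $\Lambda$ is not null, then locally $g=\pm dx^2+g_1$ with $x$ proportional to $\lambda$, and $r_1=r-x\de_x$ is concurrent for $g_1$. The function $g_1(r_1,r_1)$ has Hessian $2g_1$, so it is non-zero almost everywhere. Writing it as $\pm y^2$, we get $g_1=\pm dy^2+y^2h$ and $r_1=y\de_y$.

If $\Lambda$ is null, put $x=\lambda$ and, where $x\neq0$, put $y=g(r,r)/(2x)$. The gradients $\Lambda$ and $(r-y\Lambda)/x$ of these functions are null, commute, and have scalar product $1$. Hence $g=2\,dx\,dy+h_{x,y}$ with $\Lambda=\de_y$ and $r=x\de_x+y\de_y$. From $\Lie_\Lambda g=0$ and $\Lie_rg=2g$ we get $h_{x,y}=x^2h$.

Conversely, for both metrics of type III the field $x\de_x+y\de_y$ is concurrent and $\grad x$ is parallel, so \eqref{eq:lr} applies.

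\subsubsection{The case where (N) holds and $\dim\V=1$: the null type}

Here $\Lie_vA-A^2-aA$ is parallel for some constant $a$. By Corollary \ref{cor:P}, after adding a constant to $A$,
$$
\Lie_vA=q(A)+P,\qquad q=t^2+\varepsilon,\qquad \nabla P=0,\qquad P|_E=0 .
$$
By Lemma \ref{lem:null}, $g$ has the form \eqref{eq:null}. We have $\Lie_vd\lambda=\frac12d\tr A^2=2\,d\lambda\circ A$, and
$$
\Lie_v(\alpha\circ A)=(\Lie_v\alpha)\circ A+\alpha\circ q(A)\qquad\text{for sections $\alpha$ of }E^\flat .
$$
So $\Lie_v$ preserves $E^\flat$, and the roots of $\psi$ satisfy $v(\rho_i)=q(\rho_i)$. Write $v=\sum_{j<s}(\xi_j\de_{x_j}+\eta_j\de_{p_j})+W$, with $W$ tangent to $S$. We have shown that
\begin{equation}\label{eq:xi}
\sum_{j<s}\xi_jt^j=v(\psi)=(st+\lambda)\psi-q\psi',\qquad \lambda=-x_{s-1}.
\end{equation}

Put $f=\psi(C)$. The mixed components of \eqref{eq:v} are
\begin{equation}\label{eq:mixed}
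\de_{p_j}W=0,\qquad \grad_h\eta_j=-f^2\,\de_{x_j}W .
\end{equation}
By \eqref{eq:conn}, the $S$-component of $(\Lie_v\nabla)(\de_{x_i},\de_{x_j})$ is $f^{-1}\de_{x_i}\de_{x_j}(fW)$. It vanishes by \eqref{eq:Lnabla}. Hence $W=f^{-1}\sum_{j=0}^sx_jw_j$ for vector fields $w_j$ on $S$, and \eqref{eq:mixed} becomes
\begin{equation}\label{eq:eta}
\grad_h\eta_j=\sum_{i=0}^sx_i\,(C^jw_i-C^iw_j).
\end{equation}
Put
$$
T_j=\nabla^hw_j-\tfrac12\big(\gamma-(2s-1)C\big)C^j-j\,q(C)\,C^{j-1}.
$$
In view of \eqref{eq:xi}, the $S$-component of \eqref{eq:v} says that $\sum_{i,j}x_ix_jC^iT_j$ is $h$-skew-adjoint. Equivalently, all $C^iT_j+C^jT_i$ are skew-adjoint. The right-hand sides of \eqref{eq:eta} are gradients if and only if all $C^iT_j-C^jT_i$ are self-adjoint. Together, these conditions read $C^iT_j=-(C^jT_i)^*$, which is equivalent to $T_0^*=-T_0$ and $T_j=T_0C^j$. With $w=w_0$, this means
\begin{equation}\label{eq:wj}
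\Lie_wh=h\,\big(\gamma-(2s-1)C\big),\qquad \nabla^hw_j=(\nabla^hw)\,C^j+j\,q(C)\,C^{j-1}\quad(1\leq j\leq s).
\end{equation}
Since $\Lie_wC=[C,\nabla^hw]$, the fields $w$ and $\kappa=Cw-w_1$ satisfy \eqref{eq:wIV}.

\smallskip
Conversely, let $w,\kappa$ satisfy \eqref{eq:wIV}. Then $w$ is affine, so $P_0=\nabla^h\kappa=\Lie_wC-q(C)$ is parallel. It is self-adjoint because $\Lie_w(hC)$ and $(\Lie_wh)C$ are symmetric. We have
$$
[C^j,\nabla^hw]-j\,q(C)\,C^{j-1}=\sum_{a+b=j-1}C^aP_0C^b=\nabla^h(jC^{j-1}\kappa)+\sum_{a+b=j-1}C^a[P_0,C^b].
$$
The last sum is parallel and, by Lemma \ref{lem:R}, the curvature of $h$ annihilates its image. So it is locally of the form $\sum Y_a\otimes dy_a=\nabla^h(\sum y_aY_a)$, with $Y_a$ parallel. Thus the left-hand side equals $\nabla^h\kappa_j$ for some $\kappa_j$, and $w_j=C^jw-\kappa_j$ solves \eqref{eq:wj}.

By the equivalence proved above, there are functions $K_{ji}=-K_{ij}$ on $S$ with $\grad_hK_{ji}=C^jw_i-C^iw_j$. With $\xi_j$ given by \eqref{eq:xi}, define
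\begin{equation}\label{eq:vIV}
\begin{aligned}
v={}&\sum_{j=0}^{s-1}\xi_j\,\de_{x_j}+\psi(C)^{-1}\sum_{j=0}^sx_jw_j\\
&+\sum_{j=0}^{s-1}\Big((\gamma-x_{s-1})p_j-(s-1-j)p_{j+1}+\varepsilon jp_{j-1}+\sum_{i=0}^sK_{ji}x_i\Big)\de_{p_j}.
\end{aligned}
\end{equation}
By construction, the mixed components of $\Lie_vg$ vanish and its $S$-component is $hf^2(C+2\lambda+\gamma)$.

It remains to consider $g_0=2\sum dx_jdp_j$. Put $r=\sum_{j<s}(x_j\de_{x_j}+p_j\de_{p_j})$ and define $N$ by $g_0N=2\sum_{j=1}^{s-1}dx_{j-1}dp_j$. We have $\xi_j=\lambda x_j+(s+1-j)x_{j-1}-\varepsilon(j+1)x_{j+1}$, where $x_{-1}=0$. From this and \eqref{eq:lr}, the remaining component of $\Lie_vg$ is
$$
g_0\,(A_0+2\lambda+\gamma),\qquad A_0=N+r\odot\grad\lambda\in\A(g_0).
$$
On the maximal null subspace spanned by the $\de_{p_j}$, the tensor $A_0$ acts by $\de_{p_j}\mapsto\de_{p_{j-1}}-x_j\de_{p_{s-1}}$, where $\de_{p_{-1}}=0$. This is the companion matrix of $\psi$, so $\det(t-A_0)=\psi^2$. By Proposition \ref{prop:form}, $(g_0,A_0)$ is almost everywhere of multipole form with trivial fibre. Adding the fibre $(S,h,C)$ and using continuity, we get $A_0\oplus C\in\A(g)$.

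Thus \eqref{eq:vIV} is projective, with $\lambda=-x_{s-1}$. It is not affine, and it differs from the original vector field by an affine one.

\subsubsection{The case where (N) holds and $\dim\V\geq2$: the lifted null type}

Again $g$ has the form \eqref{eq:null}. By \eqref{eq:U}, the elements of $\V$ are parallel, null and mutually orthogonal. Choose $A_2\in\A(g)$ with $\Lambda_2$ independent of $\Lambda$. Apply Proposition \ref{prop:comm} with $A_1=A$ and with $Y$ such that $\alpha_1=0$ and $\alpha_2=1$. After absorbing $\gamma$ into $\lambda$, we obtain a vector field $Z$ and a constant $c$ such that
$$
\Lie_vg=g\,(A+2\lambda),\qquad \nabla Z=A+\lambda+c .
$$
Since $\nabla Z$ is self-adjoint, $Z=\grad\Phi$ for a function $\Phi$.

Fix a slice $\{\mathrm{pt}\}\times S$. The functions $Z(x_j)=g(Z,\grad x_j)$ are constant on it, because $\nabla Z$ preserves $TS$. Let $Z_S$ be the component of $Z$ tangent to the slice, and put $\kappa=\psi(C)Z_S$. By \eqref{eq:conn}, $\nabla^h\kappa=F(C)$ with $F=(t+\lambda+c)\psi-Z(\psi)$, which has degree $s+1$.

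Now let $\tilde g=2\,dy\,dz+y^2g$, with $y>0$, and
$$
\tilde v=v-\lambda y\,\de_y+(y\Phi-cz)\,\de_z .
$$
Then
$$
\Lie_{\tilde v}\tilde g=y^2gA-2y\,d\lambda\,dz-2(\lambda+c)\,dy\,dz+2y\,d\Phi\,dy+2\Phi\,dy^2 .
$$
If $\alpha$ is a $1$-form on $M$, the forms $dy$, $dz$ and $y\alpha$ are parallel along $\de_y$ and $\de_z$. For $X\in TM$,
$$
\tilde\nabla_Xdy=0,\qquad\tilde\nabla_Xdz=yX^\flat,\qquad\tilde\nabla_X(y\alpha)=y\nabla_X\alpha-\alpha(X)\,dy,
$$
where $\flat$ refers to $g$. Using \eqref{eq:A} and $\nabla d\lambda=0$, we find
$$
\tilde\nabla_X(\Lie_{\tilde v}\tilde g)=2y\,dy\,\big(\nabla_XZ-(A+\lambda+c)X\big)^\flat=0 .
$$
So $\tilde v$ is affine, and $(g,v)$ is of type V.

Conversely, the projection $\Gamma$ to $M$ of a $\tilde g$-geodesic satisfies $\nabla_{\dot\Gamma}\dot\Gamma=-2(\dot y/y)\dot\Gamma$, and every unparametrized $g$-geodesic arises locally in this way. Hence the projection of any projectable affine vector field of $\tilde g$ is projective. This completes the proof of Theorem \ref{thm:main}. \qed

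\section{Projective algebras of metrics with a Benenti tensor without constant eigenvalues}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Suppose that $\dim\A(g)\geq3$. By \eqref{eq:ext} and \eqref{eq:ricci}, the skew-adjoint endomorphism $R(X,Y)+B(X\otimes Y^\flat-Y\otimes X^\flat)$ commutes with $A$. It vanishes by Lemma \ref{lem:cyc}, so the curvature is constant (cf.\ \cite{bkim}). This is excluded, and therefore $\A(g)$ is spanned by $\Id$ and $A$.

By \eqref{eq:v} and \eqref{eq:action}, the projective vector fields are then exactly the solutions of \eqref{eq:pencil} for some $(q,\gamma)$. A solution determines $(q,\gamma)$. By Proposition \ref{prop:pencil}, each pair satisfying \eqref{eq:ode} gives exactly one solution. Multiplying \eqref{eq:ode} by $2\Omega_im_i$ we get \eqref{eq:J}. Conversely, \eqref{eq:J} gives \eqref{eq:ode} where $m_i\neq0$. As \eqref{eq:ode} is trivial in the interior of the zero set of $m_i$, it then holds everywhere by continuity.

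If all $m_i$ vanish, then $\dim\mathfrak p(g)=4$. A vector field acting trivially on $\operatorname{span}\{\sigma,A\sigma\}$ preserves $g$ and $A$, so it has $(q,\gamma)=0$ and vanishes. Hence $\mathfrak p(g)\cong\mathfrak{gl}(2,\R)$.

Otherwise some $J=J_i$ is non-zero on an open set, and $q$ determines $\gamma$. If $\dim\mathfrak p(g)\geq3$, every $q$ occurs. Taking $q=1$ shows that $J'/J$ is constant, and taking $q=t$ then gives $J'=0$. For $q=t^2$ we get $\gamma=(n+1)t$, which is absurd.

Finally, a metric of constant curvature has locally maximal degree of mobility, so it satisfies \eqref{eq:ext}. If the polynomial $F$ of Lemma \ref{lem:F} is non-zero, all $k_i$ equal $1$. If $F=0$, then $B=\mu=0$ and $G=0$, so all $k_i$ equal $2$ by Lemma \ref{lem:null}. Hence a block of size at least three excludes constant curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
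Near almost every point, $g$ is a multipole metric whose fibre is a point. If its curvature is not constant, then $\dim\A(g)=2$ by the preceding proof, and Section \ref{sec:I} applies. Each solution of \eqref{eq:Omega} is a constant multiple of $q^{-(n+1)/2}\exp\int\gamma\,dt/q$.
\end{proof}

\end{document}
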